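\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\N}{\mathbb N}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\A}{\mathcal A}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\K}{\mathcal K}
\renewcommand{\S}{\mathcal S}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\mathrm d}
\newcommand{\dist}{\operatorname{dist}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[The random Aubry set via the resolvent]{The random Aubry set via the resolvent:\\ a short proof in the stationary ergodic setting}
\author{Claude}
\date{Autonomous unpublished manuscript}

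\begin{abstract}
We give a short proof of the theorem of Davini and Siconolfi according to which a convex stationary ergodic Hamiltonian has a random Aubry set and an admissible critical subsolution that is weakly strict outside it. The main observation is that the resolvent of the critical equation turns any admissible subsolution into one that is strict wherever the original fails to be a solution. The argument yields strictness in the classical sense at once, and it works on an arbitrary probability space, separable or not. The foliation of the Aubry set by calibrated curves follows as a consequence.
\end{abstract}

\maketitle

\section{Introduction}

Let $\R^N$ act ergodically on a probability space $\Omega$, and let $H(x,p,\omega)$ be a continuous stationary Hamiltonian, convex and superlinear in $p$. We deal with the {\em critical equation}
\[
H(x,Dv,\omega)=c\qquad\text{in $\R^N$},
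\]
where $c$ is the least level carrying {\em admissible} subsolutions, namely subsolutions with stationary increments and gradient of mean zero. Admissible solutions are known as {\em exact correctors}.

Building on \cite{DS09,DS11}, Davini and Siconolfi \cite{DS12} defined the {\em random Aubry set} $\A(\omega)$ by means of the Lax formula
\[
\inf\{g(y,\omega)+S(y,x,\omega)\,:\,y\in C(\omega)\},
\]
in which $S$ is the critical semidistance. It is the largest stationary closed random set $C$ for which this formula gives a corrector whatever the admissible subsolution $g$. Their main theorem \cite[Theorem 5.3]{DS12}\footnote{Statements of \cite{DS12,DS16} are numbered as in the arXiv versions.} provides an admissible critical subsolution $\overline v$ which is {\em weakly strict} outside $\A$: almost surely,
\[
\overline v(x,\omega)-\overline v(y,\omega)<S(y,x,\omega)\qquad\text{for distinct $x,y\in\R^N\setminus\A(\omega)$.}
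\]
It assumes that $L^2(\Omega)$ is separable, together with a condition on the classical Aubry set, recalled as \eqref{C} below. The proof first describes the sets from which the Lax formula yields a corrector, through a partial order and Zorn's lemma. It then builds $\A$ from a sequence of subsolutions that is dense for the Ky Fan metric, and finally analyzes the radius up to which a subsolution agrees with $S$.

The closest later work, and the simplest treatment known to us, is \cite{DS16}, by the same authors. There condition \eqref{C} is removed and the Lax--Oleinik semigroups become the main tool, while separability is retained. A weakly strict subsolution is constructed first. The negative semigroup is then shown to increase it strictly outside $\A$, and an average of its evolutes gives a subsolution that is strict in the classical sense.

The aim of this note is to reach both conclusions by a shorter route, which goes in the opposite order. Given an admissible critical subsolution $g$, we take the largest function $\psi\ge0$ satisfying
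\begin{equation}\label{intro}
\psi+H\big(x,D(g+\psi),\omega\big)\le c .
\end{equation}
This function is stationary because it is canonically defined. The inequality itself says that $g+\psi$ is a critical subsolution, strict on $\{\psi>0\}$, and maximality forces $\psi>0$ at every point where $g$ fails the supersolution test. Consequently, on the set where no admissible subsolution can be strict, every admissible subsolution is a solution. This identifies that set with $\A$ in a few lines. The set is closed by construction, and weak strictness follows from strictness by adding a small bump.

The proof of the main result, Theorem \ref{main}, uses no curves, Lagrangians or semigroups, no existence or uniqueness theory for boundary or initial value problems, and no ergodic theorem. It also needs no topology on the space of random subsolutions. For this reason separability can be dropped, and almost--periodic Hamiltonians can be handled directly on the Bohr compactification, without the construction in the appendix of \cite{DS12}. We also recover the foliation of $\A$ by calibrated curves \cite[Theorem 5.9]{DS12}.

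The individual tools are classical. The view of the Aubry set as the obstruction to strictness, and the use of infinite convex combinations, come from Fathi and Siconolfi \cite{FS04,FS05}. Lemma \ref{bump} is the bump construction in Ishii's version of Perron's method \cite{Is87}, and Lemma \ref{lindelof} is the usual argument for essential suprema \cite{Ne65}. With equality, \eqref{intro} is the resolvent equation $w+H(x,Dw,\omega)=c+g$, that is, one implicit time step of the Lax--Oleinik evolution. Proposition \ref{resolvent} can thus be seen as a time--independent counterpart of the averaging in \cite{DS16}. What we believe to be new is this use of the resolvent, the proof that results from it, and the removal of separability.

The note is arranged as follows. Section \ref{sec prel} contains the probabilistic material, and Section \ref{sec HJ} the standard facts on the equation with two local lemmas. Section \ref{sec Lax} treats the Lax formula. The main theorem and the foliation are proved in Section \ref{sec Aubry}, and Section \ref{sec open} indicates what the method leaves undecided.

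\section{Preliminaries}\label{sec prel}

We use the following notation.
\[
\begin{array}{ll}
B_r(x)&\text{the closed ball with center $x$ and radius $r$}\\
\mathrm C(\R^m)&\text{the continuous functions, with locally uniform convergence}\\
(\Omega,\F,\PP)&\text{an arbitrary probability space, with expectation $\EE$}\\
\text{a.e., a.s.}&\text{almost everywhere in $\R^N$, almost surely in $\Omega$}
\end{array}
\]

We fix a jointly measurable group $(\tau_z)_{z\in\R^N}$ of measure preserving maps of $\Omega$. It is assumed to be {\em ergodic}: an event that is invariant, up to null sets, under each $\tau_z$ has probability $0$ or $1$.

A {\em continuous random function} is a measurable map from $\Omega$ to $\mathrm C(\R^m)$. Its measurability is equivalent to that of its values at each point. It is a {\em Lipschitz random function} if its realizations share a Lipschitz constant. A function defined only on an event of probability $1$ is extended by $0$. A random function $v$ on $\R^N$ is {\em stationary} if, for each $z$, we have $v(\cdot+z,\omega)=v(\cdot,\tau_z\omega)$ a.s. It has {\em stationary increments} if, for each $z$, these two functions a.s.\ differ by a constant.

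A {\em closed random set} is a family of closed sets $C(\omega)\subset\R^N$ such that $\{\omega:C(\omega)\cap K\ne\emptyset\}\in\F$ for all compact $K$. It is {\em stationary} if, for each $z$, we have $C(\tau_z\omega)=C(\omega)-z$ a.s. By ergodicity it is then a.s.\ empty or a.s.\ nonempty. The zero set of a stationary continuous random function $\psi\ge0$ is an example, since it meets $K$ exactly when $\min_K\psi=0$.

A Lipschitz random function $v$ is {\em admissible} if it has stationary increments and its gradient has mean $0$. When the increments are stationary, the map $x\mapsto\EE\big(v(x,\cdot)-v(0,\cdot)\big)$ is additive and Lipschitz. It is therefore linear, and its gradient is $\EE(Dv(0,\cdot))$. So the condition on the gradient means that {\em all the increments of $v$ have mean $0$}. The next fact is known \cite{DS11}.

\begin{lemma}\label{adm}
A stationary Lipschitz random function $\zeta$ is admissible.
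\end{lemma}

\begin{proof}
The truncations $\max\{-k,\min\{\zeta,k\}\}$ are bounded and stationary, so their increments have mean $0$. They have the same Lipschitz constant as $\zeta$, and we may let $k\to\infty$ by dominated convergence.
\end{proof}

The following random Lindel\"of property will take the place of separability.

\begin{lemma}\label{lindelof}
Every nonempty family $\G$ of continuous random functions on $\R^m$ contains a sequence $(f_n)_{n\ge1}$ such that, for each $f\in\G$,
\[
\{f(\cdot,\omega)>0\}\subset\bigcup_n\,\{f_n(\cdot,\omega)>0\}\qquad\text{a.s.}
\]
\end{lemma}

\begin{proof}
For a ball $B$ with rational center and radius, put $E_B(f)=\{\omega:\min_Bf(\cdot,\omega)>0\}$. Choose a countable $\G_B\subset\G$ that maximizes the probability of $\bigcup_{h\in\G_B}E_B(h)$; the union of a maximizing sequence of countable subfamilies will do. For each $f\in\G$, this union of events contains $E_B(f)$ up to a null set. Since $\{f(\cdot,\omega)>0\}$ is the union of the balls $B$ with $\omega\in E_B(f)$, it suffices to enumerate $\bigcup_B\G_B$.
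\end{proof}

\section{Stochastic Hamilton--Jacobi equations}\label{sec HJ}

The Hamiltonian $H:\R^N\times\R^N\times\Omega\to\R$ is subject to four hypotheses:
\begin{itemize}
\item[(H1)] $H$ is a continuous random function on $\R^N\times\R^N$;
\item[(H2)] $H(x,p,\omega)$ is convex in $p$;
\item[(H3)] $\alpha(|p|)\le H(x,p,\omega)\le\beta(|p|)$ for two superlinear functions $\alpha,\beta$;
\item[(H4)] $H(x+z,p,\omega)=H(x,p,\tau_z\omega)$ for all $x,z,p,\omega$.
\end{itemize}
By (H2) and (H3), $H$ is bounded below, and is bounded when $p$ stays in a ball. The further assumption of \cite{DS12}, that the minimizers of $H(x,\cdot,\omega)$ form a set with empty interior, will not be needed.

For Lipschitz $\phi$ and continuous $f$, the inequality $H(x,D\phi,\omega)\le f(x)$ is understood a.e. By convexity this is the same as the viscosity sense. The inequality is therefore {\em stable}: it passes to locally uniform limits of the Hamiltonian, of $f$, and of equi--Lipschitz functions $\phi$. See \cite{BCD97} for both facts.

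Let $\S_a$ be the set of admissible random functions $v$ with $H(x,Dv,\omega)\le a$ a.s. The {\em stationary critical value} is $c=\inf\{a:\S_a\neq\emptyset\}$, which is finite by (H3). The {\em free critical value} $c_f(\omega)$ is the infimum of the $a$ for which $H(x,D\phi,\omega)\le a$ holds for some Lipschitz $\phi$. It equals a constant $c_f\le c$ on an invariant event $\Omega_f$ of probability $1$. We put
\[
\S=\S_c,\qquad M=c-\inf H,\qquad \kappa=\sup\{|p|: H(x,p,\omega)\le c\text{ for some }x,\omega\}.
\]

\begin{remark}
It is known that $\S\ne\emptyset$ \cite{LS03,DS11}. We recall why, to show that nothing is required of $\Omega$. Take $v_n\in\S_{c+1/n}$ with $v_n(0,\omega)=0$. These functions are equi--Lipschitz, hence bounded in $L^2(e^{-|x|}\dd x\otimes\PP)$. By Mazur's lemma, suitable convex combinations of the tails $(v_n)_{n\ge k}$ converge almost everywhere in $(x,\omega)$, and so locally uniformly a.s. The limit is in $\S$ by stability and dominated convergence.
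\end{remark}

For fixed $\omega$, a {\em subsolution} is a Lipschitz function $u$ with $H(x,Du,\omega)\le c$. It is necessarily $\kappa$--Lipschitz. We say that $u$ is a {\em supersolution at $x_0$} if $H(x_0,D\varphi(x_0),\omega)\ge c$ whenever $\varphi$ is $C^1$ and $u-\varphi$ has a local minimum at $x_0$. An {\em exact corrector} is an element of $\S$ which a.s.\ is a supersolution at every point.

For $\omega\in\Omega_f$ the critical semidistance is
\[
S(y,x,\omega)=\inf_\gamma\int_0^1\max\{\langle p,\dot\gamma\rangle:H(\gamma,p,\omega)\le c\}\,\dd s,
\]
where $\gamma$ ranges over the Lipschitz curves from $y$ to $x$. We use only its basic properties, for which see \cite{FS05} and \cite[Section 2.3]{DS16}, \cite[Section 3]{DS12}. It is a continuous random function on $\R^{2N}$, it obeys the triangle inequality, and
\[
|S(y,x,\omega)|\le\kappa|x-y|,\qquad S(y+z,x+z,\omega)=S(y,x,\tau_z\omega).
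\]
Moreover, a continuous function $\phi$ is a subsolution if and only if
\begin{equation}\label{dom}
\phi(x)-\phi(y)\le S(y,x,\omega)\qquad\text{for all $x,y\in\R^N$.}
\end{equation}

In the two lemmas below, $\omega\in\Omega_f$ is fixed and omitted from the notation.

\begin{lemma}\label{bump}
Let $u$ be a subsolution which is not a supersolution at $x_0$. For each $r>0$ there is a Lipschitz function $\zeta\ge0$, supported in $B_r(x_0)$, such that
\[
\zeta(x_0)>0\qquad\text{and}\qquad H\big(x,D(u+\zeta)\big)\le c-\zeta\quad\text{in $\R^N$.}
\]
\end{lemma}

\begin{proof}
Take a test function violating the supersolution condition, and subtract from it $|x-x_0|^2$ and a suitable constant. After reducing $r$, we get a $C^1$ function $\varphi$ and $\delta>0$ with $\varphi(x_0)=u(x_0)$ and
\[
\varphi\le u-|x-x_0|^2,\qquad H(x,D\varphi)\le c-\delta\qquad\text{in $B_r(x_0)$.}
\]
Fix $0<\eps<\min\{\delta,r^2\}$. Let $\zeta=(\varphi+\eps-u)^+$ in $B_r(x_0)$ and $\zeta=0$ elsewhere. Then $\zeta$ vanishes near $\partial B_r(x_0)$, and $\zeta\le\zeta(x_0)=\eps<\delta$. On $\{\zeta>0\}$ we have $u+\zeta=\varphi+\eps$, while $D\zeta=0$ a.e.\ on $\{\zeta=0\}$. The inequality holds in both cases.
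\end{proof}

\begin{lemma}\label{strict}
Let $v$ be a subsolution such that $H(x,Dv)\le c-\delta$ near $x_0$, for some $\delta>0$.
\begin{itemize}
\item[(i)] If $y\ne x_0$, then $v(x_0)-v(y)<S(y,x_0)$ and $v(y)-v(x_0)<S(x_0,y)$.
\item[(ii)] If $u$ is continuous and a supersolution at every point, then $u-v$ has no local minimum at $x_0$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Take a smooth $\chi$, supported in a small ball around $x_0$, with $\chi(x_0)=1$ and $\chi(y)=0$. Since $H$ is uniformly continuous on compact sets, $v\pm\eps\chi$ are subsolutions for small $\eps>0$. Apply \eqref{dom} to them.

(ii) Suppose that $x_0$ minimizes $u-v$ on a small ball $B$ centered at $x_0$. By Jensen's inequality and uniform continuity, the mollifications $v_\eps$ of $v$ satisfy $H(x,Dv_\eps)\le c-\delta/2$ in $B$ for small $\eps$. The minimizers $x_\eps$ of $u-v_\eps+|x-x_0|^2$ on $B$ tend to $x_0$. Hence, for small $\eps$, the supersolution property gives
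\[
c\le H\big(x_\eps,Dv_\eps(x_\eps)-2(x_\eps-x_0)\big)\le c-\delta/2+o(1),
\]
which is absurd.
\end{proof}

\section{Lax formula and closed random sets}\label{sec Lax}

Let $C$ be an a.s.\ nonempty stationary closed random set. The {\em Lax extension} of $g\in\S$ from $C$ is
\[
u(x,\omega)=\inf\{g(y,\omega)+S(y,x,\omega):y\in C(\omega)\}.
\]
Its elementary properties are known \cite{DS09,DS11}. We include a proof so as not to rely on them.

\begin{prop}\label{lax}
The function $u$ belongs to $\S$. Almost surely, $u\ge g$ in $\R^N$, $u=g$ on $C(\omega)$, and $u$ is a supersolution at each point outside $C(\omega)$.
\end{prop}

\begin{proof}
Fix $\omega\in\Omega_f$ such that $C(\omega)\neq\emptyset$ and $g(\cdot,\omega)$ is a subsolution. By \eqref{dom} and the triangle inequality, $u\ge g$ with equality on $C(\omega)$, and $u$ is the largest subsolution equal to $g$ on $C(\omega)$. If $u$ were not a supersolution at some $x_0\notin C(\omega)$, Lemma \ref{bump} with $r<\dist(x_0,C(\omega))$ would give a larger one.

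The map $y\mapsto g(y,\omega)+S(y,x,\omega)$ is $2\kappa$--Lipschitz, so
\[
u(x,\omega)=\inf_{y\in\Q^N}\big\{g(y,\omega)+S(y,x,\omega)+2\kappa\dist(y,C(\omega))\big\},
\]
which is measurable in $\omega$. Finally, $u-g$ is stationary, because it depends only on $C$, $S$ and the increments of $g$. Thus $u=g+(u-g)$ is admissible by Lemma \ref{adm}.
\end{proof}

\section{Random Aubry set}\label{sec Aubry}

The two definitions that follow are those of \cite{DS12}, with the empty case made explicit as in \cite{DS16}.

\begin{definition}
An a.s.\ nonempty stationary closed random set $C$ has the {\em corrector property} if the Lax extension from $C$ of every $g\in\S$ is an exact corrector. The {\em random Aubry set} is a set with this property that a.s.\ contains each set with this property. If no set has the property, the random Aubry set is empty.
\end{definition}

\begin{definition}
A function $v\in\S$ is {\em weakly strict} on a random set $X$ if, almost surely, $v(x,\omega)-v(y,\omega)<S(y,x,\omega)$ for all distinct $x,y\in X(\omega)$.
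\end{definition}

Our main result is the following.

\begin{theorem}\label{main}
Assume {\rm(H1)--(H4)}. There exist $\overline v\in\S$ and a stationary continuous random function $\overline\psi\ge0$ whose zero set
\[
\A(\omega)=\{x\in\R^N:\overline\psi(x,\omega)=0\}
\]
has the following properties.
\begin{itemize}
\item[(i)] An a.s.\ nonempty stationary closed random set $C$ has the corrector property if and only if $C\subset\A$ a.s. In particular, $\A$ is the random Aubry set.
\item[(ii)] Almost surely, $H(x,D\overline v,\omega)\le c-\overline\psi(x,\omega)$ in $\R^N$.
\item[(iii)] Almost surely, $\overline v(x,\omega)-\overline v(y,\omega)<S(y,x,\omega)$ whenever $x\ne y$ and at least one of $x,y$ lies outside $\A(\omega)$. In particular, $\overline v$ is weakly strict on $\R^N\setminus\A$.
\end{itemize}
\end{theorem}

The proof comes after one proposition. Let us call {\em gap} a stationary continuous random function $\psi$, with values in $[0,M]$, such that
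\begin{equation}\label{gap}
H(x,Dv,\omega)\le c-\psi(x,\omega)\quad\text{in $\R^N$, a.s.,}
\end{equation}
for some $v\in\S$.

\begin{prop}\label{resolvent}
For each $g\in\S$ there is a gap $\psi_g$ such that, almost surely, $g(\cdot,\omega)$ is a supersolution at every zero of $\psi_g(\cdot,\omega)$.
\end{prop}

\begin{proof}
Let $\Omega_g\subset\Omega_f$ be an event of probability $1$ on which $g(\cdot,\omega)$ is a subsolution. For $\omega\in\Omega_g$, let $\K(\omega)$ be the set of Lipschitz functions $\zeta\ge0$ such that
\[
H\big(x,Dg(x,\omega)+D\zeta(x),\omega\big)\le c-\zeta(x)\qquad\text{in $\R^N$.}
\]
This set contains $0$, and its elements are $2\kappa$--Lipschitz and bounded by $M$. By stability and Ascoli's theorem it is compact in $\mathrm C(\R^N)$. It also contains the maximum of any two of its elements, since a.e.\ the maximum shares its value and its gradient with one of them. Hence $\K(\omega)$ has a greatest element $\psi_g(\cdot,\omega)$. By Lemma \ref{bump}, this function is positive at every point where $g(\cdot,\omega)$ is not a supersolution.

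To check measurability, note that $\psi_g(\cdot,\omega)$ depends on $\omega$ only through the random variable
\[
\xi(\omega)=\big(H(\cdot,\cdot,\omega),\,g(\cdot,\omega)\big)\in\mathrm C(\R^{2N})\times\mathrm C(\R^N).
\]
Suppose that $\xi(\omega_n)\to\xi(\omega)$, with $\omega_n,\omega\in\Omega_g$. The sequence $\psi_g(\cdot,\omega_n)$ is relatively compact. By stability its limit points belong to $\K(\omega)$, and so lie below $\psi_g(\cdot,\omega)$. Thus $\psi_g(x,\omega)$ is an upper semicontinuous function of $\xi(\omega)$, and is measurable in $\omega$.

For each $z$, condition (H4) and the stationarity of the increments of $g$ give
\[
\K(\tau_z\omega)=\{\zeta(\cdot+z):\zeta\in\K(\omega)\}\qquad\text{a.s.}
\]
Therefore $\psi_g$ is stationary. By Lemma \ref{adm}, $v=g+\psi_g$ is admissible, and it satisfies \eqref{gap} with $\psi=\psi_g$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
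Apply Lemma \ref{lindelof} to the family of all gaps, which contains $0$. We obtain gaps $\psi_n$, and corresponding functions $v_n\in\S$, which we normalize by $v_n(0,\omega)=0$. Put
\[
\overline v=\sum_{n\ge1}2^{-n}v_n,\qquad \overline\psi=\sum_{n\ge1}2^{-n}\psi_n .
\]
Both series converge locally uniformly. The function $\overline v$ is admissible by dominated convergence, and $\overline\psi$ is continuous and stationary. Convexity of $H$ gives (ii), and then Lemma \ref{strict}(i) gives (iii). Since $\A$ is the set of common zeros of the $\psi_n$, Lemma \ref{lindelof} says that
\begin{equation}\label{vanish}
\text{each gap a.s.\ vanishes on $\A(\omega)$.}
\end{equation}

It remains to prove (i). Suppose that $C\subset\A$ a.s., and let $u$ be the Lax extension of some $g\in\S$ from $C$. By Proposition \ref{lax}, $u$ is in $\S$ and is a.s.\ a supersolution outside $C(\omega)$. By \eqref{vanish}, the gap $\psi_u$ of Proposition \ref{resolvent} a.s.\ vanishes on $C(\omega)$, so $u$ is a supersolution there as well. Thus $u$ is an exact corrector.

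Conversely, suppose that $C$ has the corrector property. The Lax extension $u$ of $\overline v$ from $C$ is then an exact corrector. By Proposition \ref{lax}, almost surely $u-\overline v$ attains its minimum at every point of $C(\omega)$. By (ii) and Lemma \ref{strict}(ii), $\overline\psi$ cannot be positive at such a point. Hence $C\subset\A$ a.s.
\end{proof}

\medskip

We turn to the curves contained in $\A$. Here we use the Lagrangian $L(x,q,\omega)=\max_p\{\langle p,q\rangle-H(x,p,\omega)\}$. For a locally Lipschitz curve $\gamma$ and $a<b$, write
\[
I_a^b(\gamma)=\int_a^b\big(L(\gamma,\dot\gamma,\omega)+c\big)\,\dd s .
\]
If $\omega\in\Omega_f$ and $\phi$ is a subsolution, then \eqref{dom} and Fenchel's inequality give
\begin{equation}\label{chain}
\phi(\gamma(b))-\phi(\gamma(a))\le S(\gamma(a),\gamma(b),\omega)\le I_a^b(\gamma).
\end{equation}
We say that $\phi$ {\em calibrates} $\gamma$ if the two ends of \eqref{chain} agree for all $a<b$. By additivity, equality on an interval implies equality on its subintervals. We shall quote the Lax--Oleinik formula \cite[Section 2.4]{DS16}: if $u$ is a Lipschitz viscosity solution of $H(x,Du,\omega)=c$, then
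\begin{equation}\label{LO}
u(x)=\min\{u(\gamma(-1))+I_{-1}^0(\gamma):\gamma(0)=x\},
\end{equation}
and the minimum is attained by a Lipschitz curve.

The {\em classical Aubry set} $\A_f(\omega)$ consists of the points $y$ that are the base of loops with durations tending to infinity and with $\int(L+c_f)\,\dd s$ tending to $0$. The condition imposed in \cite{DS12} reads
\begin{equation}\label{C}
c>c_f,\qquad\text{or}\qquad c=c_f\ \text{ and }\ \A_f(\omega)=\emptyset\ \text{ a.s.}\tag{C}
\end{equation}
We need it only for the last item of the next statement.

\begin{theorem}\label{curves}
Let $\A$ be a.s.\ nonempty. For all $\omega$ in an event of probability $1$ and all $x\in\A(\omega)$, one can choose a curve $\eta_x:\R\to\A(\omega)$ with $\eta_x(0)=x$ in such a way that:
\begin{itemize}
\item[(i)] $S(\eta_x(a),\eta_x(b),\omega)=I_a^b(\eta_x)$ for all $a<b$;
\item[(ii)] for each $g\in\S$, almost surely $g(\cdot,\omega)$ calibrates all the curves $\eta_x$;
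\item[(iii)] if \eqref{C} holds, then $|\eta_x(t)|\to+\infty$ as $t\to\pm\infty$.
\end{itemize}
\end{theorem}

\begin{proof}
We follow the scheme of \cite{DS12}, with Lemma \ref{lindelof} in place of a dense sequence. Apply that lemma, on $\R^{2N}$, to the a.s.\ nonnegative functions
\[
f_g(y,x,\omega)=S(y,x,\omega)-g(x,\omega)+g(y,\omega),\qquad g\in\S.
\]
This gives a sequence $g_n\in\S$, which we normalize by $g_n(0,\omega)=0$. The function $w=\frac12\overline v+\sum_{n\ge1}2^{-n-1}g_n$ is in $\S$. Almost surely, every zero of $f_w$ is a zero of $f_{\overline v}$ and of all the $f_{g_n}$. For each given $g\in\S$, it is therefore a.s.\ a zero of $f_g$.

Let $u$ be the Lax extension of $w$ from $\A$, which is an exact corrector. Given $x\in\A(\omega)$, iterate \eqref{LO} to get $\gamma:(-\infty,0]\to\R^N$ with $\gamma(0)=x$ and
\[
I_{-n}^0(\gamma)=u(x,\omega)-u(\gamma(-n),\omega)\le w(x,\omega)-w(\gamma(-n),\omega)\qquad\text{for all $n\in\N$.}
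\]
The inequality holds because $u\ge w$, with equality at $x$. By \eqref{chain}, $w$ calibrates $\gamma$.

Now consider the Hamiltonian $H(x,-p,\omega)$, whose Lagrangian is $L(x,-q,\omega)$. Its admissible subsolutions are the negatives of those of $H$. It thus has the same critical value and the same gaps, and by \eqref{vanish} the same Aubry set. Applying the previous paragraph to it and to $-w$, and reversing time, we get a curve on $[0,+\infty)$ that starts at $x$ and is calibrated by $w$. Let $\eta_x$ be the concatenation of the two curves.

Since $w$ calibrates $\eta_x$, \eqref{chain} gives (i) and shows that $f_w(\eta_x(a),\eta_x(b),\omega)=0$ for all $a<b$. This implies (ii). It also implies that $f_{\overline v}$ vanishes at these pairs, so by Theorem \ref{main}(iii) every point $\eta_x(t)\ne x$ belongs to $\A(\omega)$.

Finally, suppose that $\eta_x(t_n)\to y$ along a monotone diverging sequence. We may assume that $|t_{n+1}-t_n|\to\infty$. Close up the arc between $t_n$ and $t_{n+1}$ by two unit speed segments through $y$. By (i), we obtain loops at $y$ with durations $T_n\to\infty$ and $\int(L+c)\,\dd s\to0$. Every loop satisfies $\int(L+c_f)\,\dd s\ge0$, so $(c-c_f)T_n\le o(1)$. Hence $c=c_f$ and $y\in\A_f(\omega)$, which \eqref{C} excludes a.s.
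\end{proof}

\section{Open questions}\label{sec open}

Our argument does not decide the first question raised in \cite[Section 6]{DS12}, namely whether the existence of an exact corrector forces $\A$ to be nonempty. By \eqref{vanish}, the question asks whether a corrector can coexist with a gap that is a.s.\ positive everywhere. The infimum of such a gap over $\R^N$ is a.s.\ constant, and it must be $0$ by the definition of $c$. Lemma \ref{strict}(ii) is local, and it gives no information when the difference between a corrector and $\overline v$ has no local minimum.

\end{document}
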